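\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}

\title{In-band supratransmission in nearly flat band lattices:\\ persistence of the turning point and bounds on the transmitted power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of edge-driven nonlinear lattices show a transmission threshold when the driving frequency lies in a flat band. The threshold survives when the band is only nearly flat, and its origin in that case has remained unclear. We give a rigorous analysis for one-dimensional Kerr lattices with an isolated band of width $w$, allowing for weak disorder. A steady wave either has mean intensity $O(w)$ and current $O(w^2)$, or reaches an intensity set by the band gap. Both the exponent and the gap constant are sharp. In the diamond and stub lattices, the evanescent waves of the flat band and their turning point persist when the band acquires a width. For the stub lattice, we enclose the turning point analytically and prove spectral stability on an explicit range of amplitudes. Finally, we bound the injected power for all times and all driving amplitudes. A surge requires the population of a different band, on a side fixed by the sign of the nonlinearity. If there is no such band, the power is $O(w^2t+t^{1/3})$ and no amplitude produces a surge.
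\end{abstract}

\end{frontmatter}

\section{Introduction}

A linear periodic medium carries waves only at frequencies inside its bands. When it is driven at one edge with a frequency in a gap, the response is evanescent. A nonlinear medium can transmit at such a frequency once the drive is strong enough, an effect known as supratransmission \cite{GL,Kh}. Its threshold has been traced to a turning point of the nonlinear evanescent wave \cite{Su08,TM}, also in disordered chains \cite{JKLA}. Recent studies extend the effect to purely nonlinear couplings \cite{Ah} and to a two-dimensional continuum \cite{KS}.

Susanto, Lazarides and Kourakis \cite{SLK} found a similar surge in the sawtooth lattice driven \emph{inside} a flat or nearly flat band. Kusdiantara, Wijaya, Adhari and Susanto \cite{KWAS} found it in the diamond and stub lattices. At an exactly flat band, their computations match the threshold with a turning point (diamond) or with an instability (stub) of the evanescent wave.

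Two observations in these numerical studies lack a proof. The first is that the threshold survives in a nearly flat band, where the linear lattice transmits. Ref.~\cite{SLK} notes that its evanescent wave analysis does not apply there and attributes the suppression to harmonics excited in the gaps. Ref.~\cite{KWAS} leaves the origin open. The second is that some lattices show no surge for one sign of the nonlinearity.

Related work includes an experiment in which light entering a rhombic lattice excites a dispersive band rather than the flat one \cite{TSM}, and the saturation of the current in a driven Klein--Gordon chain \cite{PBS}. A stability theory exists for undriven flat band solitons \cite{SPKW}. We know of no rigorous result for the driven problem.

This work treats a general one-dimensional lattice with an isolated narrow band, and has three new results. Firstly, steady waves of moderate amplitude carry a current of at most the squared bandwidth, up to a constant (Theorem~\ref{th:gap}). The suppression therefore needs no harmonics. Secondly, the flat band bifurcation diagram persists under detuning, weak disorder and a distant absorbing layer (Theorems~\ref{th:pers} and~\ref{th:fold}). A nearly flat lattice thus inherits the turning point of the flat one. Lastly, we bound the power injected into a lattice initially at rest, with no restriction on time or amplitude (Theorem~\ref{th:dyn}). This proves the second observation, and shows that every surge involves another band.

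Section~\ref{sec:model} introduces the model. Section~\ref{sec:steady} treats steady states and their stability. Section~\ref{sec:dyn} treats the dynamics, and Section~\ref{sec:conc} gives the conclusions.

\section{Mathematical Model}\label{sec:model}

The lattices of \cite{KWAS} are governed, for $n\ge1$, by
\begin{equation}\label{eq:ABC}
\begin{aligned}
i\dot A_n&=c_1(B_{n-1}+B_n-2A_n)+c_3(C_n-A_n)+\gamma|A_n|^2A_n,\\
i\dot B_n&=c_1(A_n+A_{n+1}-2B_n)+c_2(C_n+C_{n+1}-2B_n)+\gamma|B_n|^2B_n,\\
i\dot C_n&=c_2(B_{n-1}+B_n-2C_n)+c_3(A_n-C_n)+\gamma|C_n|^2C_n,
\end{aligned}
\end{equation}
with $\gamma\neq0$ and the drive $B_0=F(t)e^{-i\Omega t}$. In the frame rotating with the drive, this is a case of
\begin{equation}\label{eq:main}
i\dot u=(\Lambda+V)u+\gamma|u|^2u+F(t)\beta\delta_1\quad(n\ge1),\qquad u_n=0\quad(n\le0).
\end{equation}
Here $u_n\in\mathbb C^d$ describes the $d$ sites of cell $n$, and the nonlinearity acts site by site. The vector $\beta\in\mathbb R^d$ couples the drive to the first cell; for \eqref{eq:ABC}, $\beta=(c_1,0,c_2)$. The periodic part acts on the whole line as
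\[
(\Lambda u)_n=Tu_{n+1}+\Lambda_0u_n+T^{\top}u_{n-1},\qquad \Lambda(k)=Te^{ik}+\Lambda_0+T^\top e^{-ik},
\]
with real matrices $T$ and $\Lambda_0=\Lambda_0^\top$. Its eigenvalues are the band frequencies measured from $\Omega$. The perturbation $V$ is any real symmetric operator on the cells $n\ge1$ that couples only equal or adjacent cells, with $\|V\|\le\varepsilon$. It may represent detuning or disorder.

\medskip\noindent\textbf{Assumption.} For every $k$, the matrix $\Lambda(k)$ has one simple eigenvalue $\lambda(k)\in[-w,w]$, and its other eigenvalues have modulus at least $\Delta>0$. Moreover,
\[
\mu:=w+\varepsilon\le\Delta/2 .
\]

If $\Omega$ lies in the band, we may take $w$ to be the bandwidth. Let $P$ project onto this band and let $Q=1-P$. We call another band \emph{opposing} if $\gamma\Lambda<0$ on it, so that the Kerr shift moves it towards $\Omega$. Let $P_-$ project onto the opposing bands, and let $\Delta_-$ be their distance from $\Omega$. If there are none, $P_-=0$ and $\Delta_-=\infty$.

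The assumption holds at and near the following flat band conditions.
\begin{itemize}
\item \emph{Diamond}, $c_1=c_2=c$. The flat band is at $-2c-2c_3$, and the other bands are $[-6c,-4c]$ and $[-2c,0]$. It is isolated for $0<c_3<c$ and for $c_3>2c$.
\item \emph{Stub}, $c_1=0$, $c_2=1$, $c_3=2$. The flat band is at $-2$. Measured from it, the other bands are $[-4,-1-\sqrt5]$ and $[\sqrt5-1,2]$.
\item \emph{Sawtooth} \cite{SLK}. The flat band is the lower of two separated bands.
\end{itemize}

Complex conjugation changes the signs of $\Lambda$, $V$, $\gamma$ and $\beta$. We therefore take $\gamma>0$ in general proofs, but keep the original sign in the examples. The norms $\|\cdot\|_p$ are taken over sites, $\|\cdot\|=\|\cdot\|_2$, and inner products are linear in the second argument. Unless stated otherwise, constants $K$ depend only on $d$, $\Delta$, $\gamma$ and upper bounds for $\|\Lambda\|$ and $|\beta|$. They never depend on $w$, $\varepsilon$ or the drive.

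Let $(Xu)_n=nu_n$. The current from cell $n$ to cell $n+1$ is
\[
J_n=-2\im\ip{u_n}{(T+V_{n,n+1})u_{n+1}} .
\]
It satisfies $\frac{d}{dt}|u_n|^2=J_{n-1}-J_n$ for $n\ge2$, and $\sum_nJ_n=\ip{u}{i[\Lambda+V,X]u}$. We remove its interband part with the band-projected position operator familiar from band theory \cite{Bl}.

\begin{lemma}\label{lem:Y}
There is a self-adjoint operator $Y$, of norm at most $K$ on every $\ell^p$, such that $G=i[\Lambda,X+Y]$ satisfies
\[
|\ip v{Gv}|\le K\big(w\|v\|^2+\|Qv\|^2\big).
\]
Moreover, $\|[V,X+Y]\|\le K\varepsilon$.
\end{lemma}

\begin{proof}
The projection $P(k)$ is a contour integral of the resolvent of $\Lambda(k)$ over $|z|=3\Delta/4$. It is therefore analytic and bounded in a strip around the real $k$ axis, uniformly in $w$. Hence the self-adjoint symbol $Y(k)=i[P,P']$ has an exponentially decaying kernel, which gives the $\ell^p$ bounds.

Since $X=i\partial_k$, we have $PXQ+QXP=-Y$, that is, $X+Y=PXP+QXQ$. Thus
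\[
G(k)=P\Lambda'P+Q\Lambda'Q=\lambda'(k)P+Q\Lambda'Q ,
\]
and it remains to show $|\lambda'|\le Kw$. Write $\det\Lambda(k)=\lambda(k)q(k)$ with $q=\det(\Lambda Q+P)$. Then $|q|\ge\Delta^{d-1}$ and $|q|+|q'|\le K$. The determinant is a trigonometric polynomial of degree at most $d$, so Bernstein's inequality gives
\[
|\lambda'q+\lambda q'|\le d\max_k|\det\Lambda(k)|\le Kw .
\]
This yields $|\lambda'|\le Kw$. The last claim follows from $\|[V,X]\|\le2\varepsilon$.
\end{proof}

\section{Time-independent solutions}\label{sec:steady}

For constant $F$, steady states satisfy
\begin{equation}\label{eq:steady}
(\Lambda+V)u+\gamma|u|^2u+F\beta\delta_1=0,\qquad n\ge1 .
\end{equation}
For an in-band drive the linear part is not invertible. We use instead the following inequality, which is based on the spectral splitting of saddle point reductions \cite{Am}.

\begin{lemma}\label{lem:split}
Let $S$ be bounded and self-adjoint with no spectrum in $(-D,-w)$, where $0\le w<D\le\infty$. Let $W$ be bounded, real-linear and symmetric for $\re\ip\cdot\cdot$, with $0\le W\le\vartheta D$ and $0<\vartheta<1$. If $(S+W)v=r$, then
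\[
\ip v{|S|v}+\re\ip v{Wv}\le K_\vartheta\big(w\|v\|^2+|\re\ip vr|+\|r\|^2/D\big),
\]
where $K_\vartheta$ depends only on $\vartheta$.
\end{lemma}

\begin{proof}
Write $v=v_++v_-$, where $v_-$ is the spectral part in $(-\infty,-D]$. Put $e_\pm=\ip{v_\pm}{|S|v_\pm}$ and $W_\pm=\re\ip{v_\pm}{Wv_\pm}$. Then
\[
D\|v_-\|^2\le e_-,\qquad W_-\le\vartheta e_-,\qquad \ip{v_+}{Sv_+}\ge e_+-2w\|v\|^2 .
\]
Take the real inner product of the equation with $v_+-v_-=v-2v_-$. The cross terms of $W$ cancel, and
\[
e_++(1-\vartheta)e_-+W_+\le2w\|v\|^2+|\re\ip vr|+2(e_-/D)^{1/2}\|r\| .
\]
Apply Young's inequality to the last term, and use $\re\ip v{Wv}\le2W_++2W_-\le 2W_++2e_-$.
\end{proof}

\subsection{A gap in the transmitted intensity}

\begin{theorem}\label{th:gap}
Let $u$ satisfy \eqref{eq:steady} on an interval $I$ of $\ell\ge2$ undriven cells, and let $J$ be its current there. Suppose that $|u|^2\le\rho$ at all sites of $I$ and of its two neighbouring cells, where $|\gamma|\rho\le\vartheta\Delta_-$ and $0<\vartheta<1$. Then
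\begin{equation}\label{eq:gap}
\frac1\ell\sum_{n\in I}|u_n|^2\le K\Big(\mu+\sqrt{\rho/\ell}\Big),\qquad |J|\le K\Big(\mu^2+\frac\rho\ell\Big),
\end{equation}
where $K$ also depends on $\vartheta$.
\end{theorem}

\begin{proof}
Let $v=u$ on $I$ and $v=0$ elsewhere. Then $(\Lambda+V)v+\gamma|v|^2v=\sigma$, where $\sigma$ is supported on four cells and $\|\sigma\|\le K\sqrt\rho$. Apply Lemma~\ref{lem:split} with $S=\Lambda$, $D=\Delta_-$, $W=\gamma|v|^2$ and $r=\sigma-Vv$. It gives
\[
E:=\|v\|_4^4+\|Qv\|^2\le K(\mu\|v\|^2+\rho).
\]
Since $\|v\|^2\le(d\ell E)^{1/2}$, we obtain $E\le K(\mu^2\ell+\rho)$ and the first bound.

The current is constant along $I$, so
\[
(\ell-1)J=\ip v{i[\Lambda+V,X]v}=\ip v{Gv}+\ip v{i[V,X+Y]v}-2\im\ip{Yv}{\sigma-\gamma|v|^2v}.
\]
By Lemma~\ref{lem:Y}, used on $\ell^2$, $\ell^4$ and $\ell^\infty$, the right-hand side has modulus at most $K(\mu\|v\|^2+E+\rho)\le K(\mu^2\ell+\rho)$.
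\end{proof}

Letting $\ell\to\infty$ gives an alternative for every bounded steady state, whatever the drive. Either its mean intensity is $O(\mu)$ and its current is $O(\mu^2)$, or its intensity exceeds $\vartheta\Delta_-/|\gamma|$ arbitrarily far from the edge. Steady transmission above the low level thus requires a peak intensity of order one.

The value $\vartheta=1$ cannot be allowed. In the flat diamond lattice with $0<c_3<c$ and $\gamma>0$, the state $A_n=C_n=0$, $B_n=(-1)^nF$ is steady when $\gamma F^2=2(c-c_3)=\Delta_-$. It does not decay, although $\mu=0$.

The powers of $\mu$ are also optimal. Take the stub lattice with $c_3=2+\delta$ and $\Omega=-2-\delta/4$, for small $\delta>0$. To first order in $\delta$ the narrow band is $[-2-\delta/2,-2]$. Put $\kappa=2\cos(k/2)$ and
\[
(A_n,B_n,C_n)=\big(\delta^{1/2}a,\ \delta^{1/2}be^{ik/2},\ \delta^{3/2}q\big)e^{ikn},
\]
with $a,b,q$ real. The rescaled steady equations are smooth in $\delta$. At $\delta=0$ they read
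\[
\tfrac34a=2q+\gamma a^3,\qquad-\tfrac14b=\kappa q+\gamma b^3,\qquad\kappa b+2a=0 ,
\]
and give
\[
\gamma b^2=\frac{3\kappa^2-4}{16+\kappa^4},\qquad q=\frac{\kappa b}{16}(\gamma\kappa^2b^2-3).
\]
Choose $\kappa^2=2$ if $\gamma>0$ and $\kappa=1$ if $\gamma<0$. The root is simple and has $bq\ne0$, so it continues to small $\delta$. Up to a constant phase, it is a steady state with $F=|B_0|$. Its intensity is of order $\delta$, and its current is $-2\delta^2bq\sin(k/2)$.

\subsection{Persistence of evanescent waves}

We now take $\Lambda$ exactly flat, $w=0$, and place all changes of couplings and frequency in $V$. To cover the set-up simulated in \cite{KWAS,SLK}, we consider
\begin{equation}\label{eq:pert}
(\Lambda+V)u+\gamma|u|^2u-i\alpha u+F(\beta+\beta')\delta_1=0,\qquad1\le n\le R,
\end{equation}
with $u_n=0$ elsewhere and $|\beta'|\le\varepsilon$. The damping satisfies $0\le\alpha_n\le\alpha_{\max}$ and vanishes for $n\le L$, where $L\le R\le\infty$. We set
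\[
\nu=\varepsilon+1/L,
\]
and call the case $\nu=0$ the \emph{flat lattice}. In the rest of this section, constants may also depend on $\Lambda$ and $\alpha_{\max}$.

Cutting the line into two half-lines changes $\Lambda$ by an operator of finite rank. This adds only finitely many eigenvalues to the gap $(-\Delta,0)$. Hence there is $D\in(0,\Delta]$ such that neither $\Lambda$ nor its restriction to either half-line has spectrum in $(-D,0)$. Fix $\eta>0$ with $3\gamma\eta^2\le D/2$. A \emph{box} is a set
\[
\mathcal B=\{u:\ |u_x|\le\xi_x\text{ at every site }x\},
\]
whose radii $\xi_x>0$ equal $\eta$ at all but finitely many sites.

\begin{lemma}\label{lem:tail}
Let $u$ solve \eqref{eq:pert}, with $|u|\le\eta$ at all sites of the cells $n\ge m$, where $m\ge1$. Then $|u_n|\le K\ell^{-1/8}$ for all integers $\ell\ge1$ with $\varepsilon\ell\le1$ and all $n\ge m+4\ell$.
\end{lemma}

\begin{proof}
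Let $N_p(\ell)$ be the sum of $|u|^p$ over the sites of the cells $|j-n|\le\ell$. Let $\chi_j$ equal $1$ on these cells, vanish for $|j-n|\ge2\ell$, and be linear in between. Let $S$ be the restriction of $\Lambda$ to $(-\infty,R]$, or $\Lambda$ itself if $R=\infty$. Let $W=\gamma|u|^2$ on the support of $\chi$ and $W=0$ elsewhere. Then $v=\chi u$ satisfies
\[
(S+W)v=r_0+i\alpha v,\qquad r_0=[S,\chi]u-\chi Vu,\qquad\|r_0\|\le K\ell^{-1}N_2(2\ell)^{1/2}.
\]
Pairing with $v$ and taking imaginary parts gives $\ip v{\alpha v}\le\|v\|\|r_0\|$. Hence $\|\alpha v\|^2\le\alpha_{\max}\|v\|\|r_0\|$. As $\re\ip v{i\alpha v}=0$, Lemma~\ref{lem:split} yields
\[
N_4(\ell)\le K\ell^{-1}N_2(2\ell).
\]
The same holds with $2\ell$ in place of $\ell$. From $N_2(4\ell)\le K\ell$ we get $N_4(2\ell)\le K$. Then $N_2(2\ell)\le K\ell^{1/2}$ by the Cauchy--Schwarz inequality, and so $N_4(\ell)\le K\ell^{-1/2}$.
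\end{proof}

In particular, every solution of the flat lattice in a box is evanescent, i.e., it tends to zero.

\begin{theorem}\label{th:pers}
Let $\mathcal B$ be a box and $f>0$.
\begin{enumerate}
\item[(a)] As $\nu\to0$, the solutions $(u,F)$ of \eqref{eq:pert} with $u\in\mathcal B$ and $F\in[-f,f]$ approach the set of such solutions of the flat lattice, uniformly in the supremum norm.
\item[(b)] Suppose that no solution of the flat lattice in $\mathcal B$ with $F\in[-f,f]$ attains any of the radii. Then, for all small $\nu$, Eq.~\eqref{eq:pert} has a solution in $\mathcal B$ for every $F\in[-f,f]$.
\item[(c)] In the box with all radii $\eta$, the flat lattice has at most one solution for each complex $F$. For small real $F$ this solution exists, is real, and depends continuously on $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Any sequence of solutions with $\nu\to0$ has a subsequence that converges site by site, along with $F$. The limit solves the flat lattice and lies in $\mathcal B$. By Lemma~\ref{lem:tail}, the convergence is uniform.

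(b) For small $\nu$, no solution in $\mathcal B$ attains a radius. Otherwise we could take a sequence of such solutions as in (a). By Lemma~\ref{lem:tail}, the sites concerned would stay in a finite set, so the limit would attain a radius too.

For finite $R$, the left-hand side of \eqref{eq:pert} is then a map of $\mathbb R^{2dR}$ with no zero on the boundary of the box. Its Brouwer degree is independent of $F\in[-f,f]$, and at $F=0$ the map is odd. Borsuk's theorem states that an odd map on a bounded symmetric neighbourhood of zero, with no zero on the boundary, has odd degree \cite{De}. So a solution exists. For $R=\infty$, take a sitewise limit of solutions on longer and longer finite chains.

(c) Let $u$ and $u+v$ be solutions with the same $F$. Then $(S+W)v=0$, where $S$ is the restriction of $\Lambda$ to $n\ge1$ and
\[
Wy=\gamma\int_0^1\big(2|u+sv|^2y+(u+sv)^2\bar y\big)\,ds .
\]
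At each site, $\gamma|v|^2/12\le W\le3\gamma\eta^2$. Let $\chi$ equal $1$ for $n\le\ell$ and fall linearly to $0$ at $n=2\ell$. Lemma~\ref{lem:split}, applied to $\chi v$, gives
\[
\sum_{n\le\ell}|v_n|^4\le K\ell^{-1}\sum_{n\le2\ell}|v_n|^2 .
\]
The right-hand side tends to zero because $v_n\to0$. Hence $v=0$.

In particular, $u=0$ is the only solution at $F=0$. By the compactness used in (a), the hypothesis of (b) holds for small $f$, which gives existence. Uniqueness gives reality and, with compactness, continuity.
\end{proof}

Every lattice with an isolated flat band therefore has a range of driving amplitudes, independent of small $\nu$, on which these states exist. By Theorem~\ref{th:gap}, they transmit a current $O(\varepsilon^2+1/L)$.

\subsection{Turning points of the diamond and stub lattices}

A \emph{branch} is a compact arc of real evanescent waves $(u,F)$ of the flat lattice, continuous in the supremum norm and starting at $(0,0)$. It has a \emph{turning point} $f_*$ if $F\ge0$ along it, $f_*$ is the maximum of $F$, and $F<f_*$ at both ends.

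\begin{theorem}\label{th:fold}
Consider the stub lattice, or the diamond lattice with $0<c_3<c$, with either sign of $\gamma$.
\begin{enumerate}
\item[(a)] There is a branch with a turning point.
\item[(b)] Every such branch lies in a box $\mathcal B$, and in its interior except for the end point, with the following property. For each $\delta>0$ and all small $\nu$, Eq.~\eqref{eq:pert} has a solution in $\mathcal B$ whenever $|F|\le f_*-\delta$, and none when $|F|\ge f_*+\delta$.
\item[(c)] For the stub lattice, there is a branch with
\begin{equation}\label{eq:encl}
4.51<\sqrt{\gamma}\,f_*<4.53\quad(\gamma>0),\qquad 1.72<\sqrt{|\gamma|}\,f_*<1.74\quad(\gamma<0).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
In the flat diamond lattice, the difference of the steady equations for $A_n$ and $C_n$ is $|A_n|^2A_n=|C_n|^2C_n$, so $A_n=C_n$. In the flat stub lattice, $C_n=-\gamma|A_n|^2A_n/2$. In both cases, the equations of cell $n$ determine $A_n$, $C_n$ and $B_{n-1}$ uniquely and continuously from $B_n$ and cell $n+1$. A steady state can thus be continued backwards in exactly one way.

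For real states put $A_n=(-1)^na_n$ and $B_n=(-1)^nb_n$. The equations become
\begin{equation}\label{eq:rec}
b_{n-1}=b_n+g(a_n),\qquad h(a_n)=h(a_{n+1})+p(b_n),\qquad b_0=F,
\end{equation}
where
\begin{align*}
\text{diamond:}\quad&h(a)=a,&&p(b)=\frac{2(c-c_3)b-\gamma b^3}{2c},&&g(a)=\frac{2c_3a+\gamma a^3}{c};\\
\text{stub:}\quad&h(a)=a^3,&&p(b)=2b^3,&&g(a)=2a+\gamma a^3-\frac{\gamma^4a^9}8 .
\end{align*}

We need a sign property. Consider a nonzero evanescent wave for which $g(a_n)$ has the sign of $a_n$ for $n\ge2$, and $p(b_n)$ has the sign of $b_n$ for $n\ge1$. The quantity $y_n=b_nh(a_{n+1})$ tends to zero, and
\[
y_{n-1}-y_n=g(a_n)h(a_n)+b_np(b_n)\ge0\qquad(n\ge2).
\]
If $y_n=0$ for some $n\ge1$, the wave vanishes beyond cell $n$, and hence everywhere. So $y_n>0$, and also $b_nh(a_n)=y_n+b_np(b_n)>0$. Therefore \emph{all $a_n$ and $b_n$ with $n\ge1$ have the same strict sign}.

(a) Take the small waves of Theorem~\ref{th:pers}(c) with $b_0=s\in[0,s_0]$. For $s>0$ they are positive, and $b_1<b_0$. Continue them backwards by \eqref{eq:rec}. We claim that, for $s=s_0$, we have $g(a_n)<0$ for some $n\le0$.

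Suppose not. Then $b_n\ge s_0$ for $n\le0$, and $b_n$ is nondecreasing as $n\to-\infty$. For the stub, and for the diamond with $\gamma<0$, we have $p(b_n)\ge p(s_0)>0$. So $a_n\to+\infty$, where $g$ is negative. For the diamond with $\gamma>0$, we cannot have $p(b_n)\ge0$ for all $n$: this would give $a_n\ge a_1>0$ and $b_n\to\infty$, where $p$ is negative. So $b_n$ passes the positive zero of $p$. Then $a_n\to-\infty$, where $g$ is again negative. This proves the claim.

Let $j\ge1$ be the first index with $b_{-j}(s_0)<b_{1-j}(s_0)$, and put $\Phi(s)=b_{-j}(s)$. After relabelling the cells, we have an arc of evanescent waves with $F=\Phi(s)$, and $\Phi>0$ for small $s>0$. By uniqueness, the wave with parameter $s_1=b_1(s_0)\in(0,s_0)$ is a shift of the wave with parameter $s_0$. Hence $\Phi(s_1)=b_{1-j}(s_0)>\Phi(s_0)$. Stop the arc at the first positive zero of $\Phi$, or at $s_0$ if there is none. The resulting branch has a turning point.

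(b) By compactness, there is $m\ge1$ such that $|u|<\eta$ in the cells $n>m$ along the whole branch. These cells form a flat lattice driven by $B_m$. By Theorem~\ref{th:pers}(c) and backward continuation, $B_m$ determines the wave. So $|B_m|$ increases strictly along the branch.

Define $\mathcal B$ as follows. The radius is $\eta$ in the cells $n>m$. At the site $B_m$, it is the final value of $|B_m|$. At the remaining sites, it exceeds all moduli attained on the branch. By the same uniqueness, every solution of the flat lattice in $\mathcal B$ is a wave of the branch up to a constant phase, and so has $|F|\le f_*$. For solutions of \eqref{eq:pert} in $\mathcal B$, the equations of the first cell bound $|F|$. Theorem~\ref{th:pers}(a) now gives the nonexistence.

For existence, reduce the radius at $B_m$ to its value at the turning point. In the smaller box, only waves with $|F|=f_*$ attain a radius. So Theorem~\ref{th:pers}(b) applies with $f=f_*-\delta$.

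(c) By scaling, take $|\gamma|=1$. Follow the arc $s\in[0,s_0]$ from (a), with relabelled cells, as long as $|a_n|\le1/2$ for $n\ge2$. On this part the waves are positive, and $g(a_n)/a_n\ge1.749$ for $n\ge2$. The ratios $x_n=a_{n+1}/a_n$ and $\theta_n=b_n/a_n$ satisfy
\[
2\theta_n^3=1-x_n^3,\qquad x_n=\frac{\theta_n}{\theta_{n+1}+g(a_{n+1})/a_{n+1}} .
\]
Using these relations alternately, we find for all $n\ge1$
\[
\theta_n\le0.794,\quad x_n\le0.454,\quad\theta_n\ge0.768,\quad x_n\le0.316,\quad\theta_n\ge0.785 .
\]
Thus $a_n\le0.316\,a_1<1/2$ for $n\ge2$ while $a_1\le1.5$. By continuity, the estimates remain valid up to that value, and
\begin{equation}\label{eq:poly}
g(a_1)+0.785\,a_1\le F\le g(a_1)+0.794\,a_1 .
\end{equation}
The arc ends with $a_1>0$ and $g(a_1)<0$. It therefore reaches $a_1=1.5$ if $\gamma=1$, and $a_1=1.2$ if $\gamma=-1$, because $g$ is positive up to these values. We stop it there.

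For $\gamma=1$, the lower bound in \eqref{eq:poly} exceeds $4.51$ at $a_1=1.27$. The upper bound has its maximum in $[1.27,1.28]$, where it is below $4.53$, and is below $2.8$ at $a_1=1.5$. For $\gamma=-1$, the lower bound exceeds $1.72$ at $a_1=0.89$. The upper bound has its maximum in $[0.88,0.89]$, where it is below $1.74$, and is below $1$ at $a_1=1.2$.
\end{proof}

The text of \cite{KWAS} does not give the value of $\gamma$. For $|\gamma|=2$, the value used in \cite{SLK}, Eq.~\eqref{eq:encl} gives $3.189<f_*<3.204$ and $1.216<f_*<1.231$. These intervals contain the turning points $3.1928$ and $1.2246$ computed in \cite{KWAS}.

\subsection{Stability}

In the simulations of the stub lattice, an instability precedes the turning point \cite{KWAS}. A Krein signature argument (see \cite{KP}) shows that this mechanism also needs a finite amplitude. Let $S$ be the restriction of the flat $\Lambda$ to $n\ge1$. Perturbing a solution of \eqref{eq:steady} by $xe^{-i\omega t}+\bar ye^{i\bar\omega t}$ gives
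\begin{equation}\label{eq:lin}
(S+V+\mathcal W)z=\omega\sigma_3z,\qquad z=\begin{pmatrix}x\\y\end{pmatrix},\qquad
\mathcal W=\gamma\begin{pmatrix}2|u|^2&u^2\\\bar u^2&2|u|^2\end{pmatrix},
\end{equation}
with $\sigma_3=\operatorname{diag}(1,-1)$.

\begin{proposition}\label{prop:stab}
Suppose that the spectrum of $S$ lies in $\{0\}\cup\Sigma$, where $\Sigma$ has distance at least $D_1>0$ from $\{0\}\cup(-\Sigma)$. If $9|\gamma|\|u\|_\infty^2\le D_1$ and $\varepsilon\le D_1/30$, then the whole spectrum of \eqref{eq:lin} satisfies $|\im\omega|\le K\varepsilon$.
\end{proposition}

\begin{proof}
Suppose that the spectrum is not real, and let $\omega$ maximize $|\im\omega|$ on it. Being a boundary point, $\omega$ is an approximate eigenvalue: there are unit vectors $z$ solving \eqref{eq:lin} up to $o(1)$. Pairing with $z$ gives
\[
\|x\|=\|y\|+o(1),\qquad\ip z{(S+V+\mathcal W)z}=o(1).
\]
The two rows of \eqref{eq:lin} then show that $\omega$ and $-\omega$ both lie within $D_1/3+\varepsilon\le11D_1/30$ of the spectrum of $S$. By the hypothesis on $\Sigma$, this forces $|\omega|\le11D_1/30$.

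Let $z_-$ be the part of $z$ on which $S<0$. Solving \eqref{eq:lin} for it, and using $0\le\mathcal W\le D_1/3$, we obtain
\[
\ip{z_-}{|S|z_-}\le\frac{D_1}{(D_1-|\omega|)^2}\|(\mathcal W+V)z\|^2+o(1)\le\frac56\ip z{\mathcal Wz}+K\varepsilon+o(1).
\]
Together with $\ip z{(S+V+\mathcal W)z}=o(1)$, this gives $\ip z{\mathcal Wz}\le K\varepsilon+o(1)$. Finally, pairing \eqref{eq:lin} with $\sigma_3z$ gives
\[
|\im\omega|\le2|\ip x{\gamma u^2y}|+o(1)\le\ip z{\mathcal Wz}+o(1).\qedhere
\]
\end{proof}

For the stub lattice, in the variables $((A,B),C)$,
\[
S=\begin{pmatrix}0&Z\\Z^*&-2\end{pmatrix},\qquad (ZC)_n=(2C_n,\ C_n+C_{n+1}),\qquad4\le Z^*Z\le8 .
\]
Its nonzero spectral values therefore satisfy $4\le\lambda(\lambda+2)\le8$. The semi-infinite flat stub lattice thus has no eigenvalue in the gaps (those reported in \cite{KWAS} were computed on a finite domain), and we may take $D_1=\sqrt5-1$.

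For $|\gamma|=1$, Proposition~\ref{prop:stab} covers the branch up to $\|u\|_\infty=a_1=0.37$, where \eqref{eq:poly} gives $F>0.97$. Hence the flat stub lattice has a spectrally stable evanescent wave whenever $\sqrt{|\gamma|}\,|F|\le0.97$, for both signs of $\gamma$. By Theorem~\ref{th:pers}, the nearly flat semi-infinite lattice has steady states on the same range, and their growth rates are $O(\varepsilon)$.

\section{Time-dependent dynamics}\label{sec:dyn}

We return to \eqref{eq:main} under the general assumption of Section~\ref{sec:model}, with $u(0)=0$. The drive is any real, absolutely continuous function with
\[
F(0)=0,\qquad f=\int_0^\infty|\dot F|\,dt<\infty .
\]
For the ramp $F=f_0(1-e^{-t/\tau})$ of \cite{KWAS,SLK}, $f=f_0$.

The solution exists for all time, because $\frac d{dt}\|u\|\le f|\beta|$. The norm $\|Xu\|$ stays finite by Gronwall's inequality, because $[\Lambda+V,X]$ is bounded. We define the injected power, and the largest power held so far in the opposing bands, by
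\[
N(t)=\|u(t)\|^2,\qquad M(t)=\sup_{s\le t}\|P_-u(s)\|^2 .
\]
Since $\int_0^tJ_n\,ds=\sum_{j>n}|u_j(t)|^2$, the time-averaged current through every bond lies between $0$ and $N(t)/t$.

\begin{theorem}\label{th:dyn}
For every such drive and all $t\ge1$,
\begin{equation}\label{eq:dyn}
N(t)\le K\Big[\mu^2t+\big(1+f^{4/3}+M(t)\big)^{2/3}t^{1/3}\Big].
\end{equation}
\end{theorem}

\begin{proof}
Fix $t$. Let $N_*$ and $E$ be the suprema over $[0,t]$ of $N$ and of $\|u\|_4^4+\|Qu\|^2$. Put
\[
\Theta=1+f^{4/3}+M(t),\qquad U=\mu N_*+\Theta .
\]

\emph{Step 1: the energy limits the intensity.} The energy in the rotating frame,
\[
\mathcal H=\ip u{(\Lambda+V)u}+\frac\gamma2\|u\|_4^4+2F\re\ip\beta{u_1},
\]
satisfies $\mathcal H(0)=0$ and $\dot{\mathcal H}=2\dot F\re\ip\beta{u_1}$. On $[0,t]$, the sum of its first two terms is therefore at most $KfE^{1/4}$. On the other hand,
\[
\ip u{(\Lambda+V)u}\ge\Delta\|Qu\|^2-\mu N-K\|P_-u\|^2 .
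\]
Hence $E\le K(\mu N_*+M+fE^{1/4})$, and Young's inequality gives
\begin{equation}\label{eq:E}
E\le K(\mu N_*+M+f^{4/3})\le KU .
\end{equation}

\emph{Step 2: the intensity limits the spreading.} Extended by zero, $u$ solves
\[
i\dot u=(\Lambda+V)u+\gamma|u|^2u+\sigma
\]
on the whole line. Here $\sigma_0=-Tu_1$, $\sigma_1=F\beta$, and $\sigma_n=0$ otherwise. Since $\ip{Xu}{|u|^2u}$ is real,
\[
\frac d{dt}\ip u{(X+Y)u}=\ip u{Gu}+\ip u{i[V,X+Y]u}+2\gamma\im\ip{Yu}{|u|^2u}+2\im\ip{(X+Y)u}\sigma .
\]
By Lemma~\ref{lem:Y}, the first three terms are bounded by $K(\mu N_*+E)$. The last involves only the cells $0$ and $1$, and is bounded by $KE^{1/4}(f+E^{1/4})\le K(1+f^{4/3}+E)$. Integrating and using \eqref{eq:E}, we obtain on $[0,t]$
\begin{equation}\label{eq:X}
\ip u{Xu}\le K(Ut+N_*).
\end{equation}

\emph{Step 3: interpolation.} For any $r>0$, splitting the sum at $n=r$ gives
\[
N\le(dr)^{1/2}\|u\|_4^2+r^{-1}\ip u{Xu}.
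\]
Optimizing over $r$ gives $N^3\le K\|u\|_4^4\ip u{Xu}$. With \eqref{eq:E} and \eqref{eq:X},
\[
N_*^3\le KU(Ut+N_*)\le K\big(\mu^2N_*^2t+\Theta^2t+\mu N_*^2+\Theta N_*\big).
\]
Considering the largest of the four terms, we find
\[
N_*\le K\big(\mu^2t+\Theta^{2/3}t^{1/3}+\mu+\Theta^{1/2}\big).
\]
The second term dominates the last two, because $t\ge1$, $\Theta\ge1$ and $\mu\le\Delta/2$.
\end{proof}

Let $\bar J=\limsup_{t\to\infty}N(t)/t$ and $\bar M=\limsup_{t\to\infty}M(t)/t$. Dividing \eqref{eq:dyn} by $t$ removes the drive from the bound:
\begin{equation}\label{eq:rate}
\bar J\le K\big(\mu^2+\bar M^{2/3}\big).
\end{equation}

If there is no opposing band, then $\bar J\le K\mu^2$ for \emph{every} driving amplitude. This applies, for $\gamma>0$, to the flat and nearly flat sawtooth lattice and to the flat and nearly flat diamond lattice with $c_3>2c$. It proves the absence of a surge reported for these cases in \cite{SLK,KWAS}. The effect is nonlinear, since for $\gamma=0$ the power is proportional to $f_0^2$. At an exactly flat band with $V=0$, the norm $\|u\|_4$ stays bounded, the power is $O(t^{1/3})$, and the mean current vanishes.

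For the diamond lattice, a small difference $c_1-c_2$ moves the flat band to $-(c_1+c_2)-2c_3$ at first order. This is independent of $k$, so $w=O((c_1-c_2)^2)$. For an in-band drive with $V=0$, $\gamma>0$ and $c_3>2c$, the mean current is therefore $O((c_1-c_2)^4)$.

If there are opposing bands, a mean current $\bar J\ge2K\mu^2$ forces $\bar M\ge(\bar J/2K)^{3/2}$. A sustained surge must then feed these bands at a rate linear in time, whether it starts from a turning point or from an instability. In the stub lattice, and in the diamond lattice with $c_3<c$, it must feed the lowest band when $\gamma>0$ and the highest band when $\gamma<0$.

\section{Conclusions}\label{sec:conc}

We have shown why a nearly flat band behaves like a flat one under an edge drive. The Kerr nonlinearity limits the mean intensity of a moderate steady wave to the order of the bandwidth, and its current to the square of the bandwidth. The evanescent waves of the flat band therefore survive with a small tail, and in the diamond and stub lattices they disappear near the same turning point. A larger sustained current must populate an opposing band. Without such a band, no amplitude produces a surge. The results also hold under weak disorder, a question raised in \cite{KWAS}.

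When an opposing band is present, our results do not determine the dynamical threshold. We have not proved that the ramped solution stays near the steady branch for all time, nor that it must transmit beyond the turning point. For the stub lattice we have only a lower bound on the onset of instability. Proposition~\ref{prop:stab} does not cover the diamond lattice with $c_3<c$, where $\Sigma$ and $-\Sigma$ overlap. By Theorem~\ref{th:dyn}, a sublinear bound on $M(t)$ for weak drives would be enough to prove that the dynamical threshold is positive.

\end{document}
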